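\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the classification of surfaces\\ with two isotropic circles through each point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\const}{const}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Morozov's theorems on analytic surfaces in $\R^3$ that carry two parabolas with vertical axes, or more generally two isotropic circles, through each point. The known proof rests on Schicho's classification of surfaces with two conics through each point, on a real version of that result, and on a Pythagorean equation in polynomials. We use none of these. We lift the top view of the surface along the Hopf map to a doubly ruled surface, and we show that a function which is quadratic along two families of lines in the plane is itself quadratic unless the lines belong to one conic of the dual plane. The same argument proves two conjectures of Morozov: his parametrizations exist without any finiteness assumption.
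\end{abstract}

\section{Introduction and background}

A surface with two lines through each point is a piece of a plane or of a quadric. The reason is simple: three skew lines of one family determine the other family~\cite{HCV}. The analogous questions for other curves are much harder. Surfaces with two conics through each point were classified by J.\,Schicho~\cite{Sch}, and those with two Euclidean circles by M.\,Skopenkov and R.\,Krasauskas~\cite{SK}. The latter result has recently been reproved and refined in~\cite{FLS}, again with the help of~\cite{Sch}. E.\,Morozov~\cite{Mor} solved the problem for parabolas with vertical axes and for arbitrary isotropic circles (Theorems~\ref{thm:par} and~\ref{thm:circ} below).

The only proof of these two theorems known to us is the original one. It transfers the surface to the cylinder $S^2\times\R$ by the isotropic stereographic projection~\cite{KZC}, takes a biquadratic parametrization there, and solves the resulting Pythagorean equation in polynomials (using~\cite{DHJ93} in the second theorem). The hard step is the existence of the biquadratic parametrization. It requires Schicho's theorem and a technical passage to real coefficients, for which \cite{Mor} refers to an appendix in the arXiv version of~\cite{SK}.

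Here we prove both theorems in full from textbook facts. For parabolas, the main step is to interpolate the height function at three points and to evaluate the resulting identity at one well-chosen complex line (Lemma~\ref{lem:lines}). For general isotropic circles, one more observation is needed: the angle between the top views of two circles from different families is the sum of a function of the first circle and a function of the second. This allows us to straighten all the circles simultaneously and to return to surfaces with two lines through each point. As a by-product we obtain Conjectures~1 and~2 of~\cite{Mor} (Theorem~\ref{thm:conj}).

\textbf{Origin of the ideas.} The circles are straightened by the Hopf map $(\xi,\eta)\mapsto\xi/\eta$. In geometric design it is known as the generalized stereographic projection of R.\,Dietz, J.\,Hoschek, and B.\,J\"uttler~\cite{DHJ93,DHJ95}, who used it to turn lines into circles and bilinear patches into biquadratic ones. The complex form of the top view also appears in~\cite{Mor}, as a consequence of the classification. Our proof of the property of angles adapts the divisor argument behind M.\,Rosenlicht's theorem on invertible functions on a product of varieties~\cite{Ros}. Choosing two one-parameter families of curves, passing to their Zariski closure, and exploiting the uniqueness of an intersection point are standard devices, cf.~\cite{Sch} and~\cite[\S4]{SK}. Lemma~\ref{lem:lines} is analogous to the theorem of E.\,Bolker and B.\,Roth~\cite{BR} relating infinitesimal flexes of planar bipartite frameworks to conics. No result of these papers is used in the proofs.

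\textbf{Organization of the paper.} The theorems are stated in \S\ref{sec:statements}. Four auxiliary propositions are formulated in \S\ref{sec:outline} and proved in \S\S\ref{sec:net}--\ref{sec:straight}. The theorems are deduced in \S\S\ref{sec:main}--\ref{sec:conj}, and \S\ref{sec:open} contains some questions.

\section{Statements}\label{sec:statements}

We write a point of $\R^3$ as $(x,y,z)$ or as $(w,z)$, where $w=x+iy$ is its \emph{top view}. The direction of $Oz$ is \emph{vertical}. \emph{Isotropic circles} are the parabolas with vertical axes and the ellipses whose top views are circles. \emph{Isotropic spheres} are the paraboloids of revolution and the circular cylinders with vertical axes. Two isotropic circles are \emph{cospheric} if one isotropic sphere or one plane contains both.

Let $V$ be the real vector space spanned by $x^2+y^2$, $x$, $y$, $z$, $1$. The elements of $V$ that vanish on an isotropic circle form a $2$-dimensional subspace, spanned by the equation of the top view and one equation involving $z$. These two equations define the circle. We thus regard an isotropic circle as a point of the Grassmannian $\mathrm{Gr}(2,V)$. Its Pl\"ucker coordinates are polynomials in the coordinates of any three of its points. Two circles are cospheric exactly when their subspaces have a nonzero common element.

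An \emph{analytic surface} $S$ is the image of a connected open subset of $\R^2$ under an injective real analytic immersion; we identify $S$ with this subset. When an arc \emph{depends analytically} on $p\in S$, we use only that its circle is an analytic map $S\to\mathrm{Gr}(2,V)$ and that its ends move continuously. Consider the following conditions.
\begin{itemize}
\item[(A)] Through each $p\in S$ there pass two transversal arcs of isotropic circles $\alpha(p)$ and $\beta(p)$. The arcs lie in $S$ and depend analytically on $p$.
\item[(B)] For each $p\in S$, the circles $\alpha(p)$ and $\beta(p)$ are not cospheric.
\item[(C)] For each $p$ in a dense subset of $S$, only finitely many isotropic circles and lines have an arc that passes through $p$ and lies in $S$.
\end{itemize}
Let $\R_{k,k}$ and $\C_{k,k}$ be the sets of real and complex polynomials of degree at most $k$ in each of the variables $u,v$. A \emph{parametrization} of $S$ is allowed to omit a subset of dimension at most one.

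\begin{theorem}[{\cite[Theorem~1]{Mor}}]\label{thm:par}
Let an analytic surface $S$ satisfy \textup{(A), (B), (C)}, and let all $\alpha(p)$ and $\beta(p)$ be parabolas. Then $S$ has a parametrization
\begin{equation}\label{eq:par}
\Phi(u,v)=\left(\frac PR,\frac QR,\frac Z{R^2}\right),\qquad P,Q,R\in\R_{1,1},\quad R\ne0,\quad Z\in\R_{2,2},
\end{equation}
in which the given arcs are the curves $u=\const$ and $v=\const$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{Mor}}]\label{thm:circ}
Let an analytic surface $S$ satisfy \textup{(A), (B), (C)}. Then $S$ has a parametrization
\begin{equation}\label{eq:circ}
\Phi(u,v)=\left(\frac{P_0P_1-P_2P_3}{P_0^2+P_3^2},\frac{P_1P_3+P_0P_2}{P_0^2+P_3^2},\frac{Z}{P_0^2+P_3^2}\right)
\end{equation}
with $P_0,\dots,P_3\in\R_{1,1}$, $P_0^2+P_3^2\ne0$, and $Z\in\R_{2,2}$, in which the given arcs are the curves $u=\const$ and $v=\const$.
\end{theorem}

\begin{theorem}[{\cite[Conjectures~1 and~2]{Mor}}]\label{thm:conj}
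An analytic surface satisfying \textup{(A)} and \textup{(B)} has a parametrization~\eqref{eq:circ}. If all $\alpha(p)$ and $\beta(p)$ are parabolas, then it has a parametrization~\eqref{eq:par}.
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:conj} the given arcs need not be coordinate curves. On a piece of the paraboloid $z=x^2+2y^2$, conditions (A) and (B) hold for the parabolas over any two analytic foliations by lines almost parallel to $Ox$ and $Oy$. These families of lines need not be algebraic.
\end{remark}

\section{Outline of the proofs}\label{sec:outline}

Put $\xi=P_1+iP_2$ and $\eta=P_0-iP_3$. Then \eqref{eq:circ} becomes
\begin{equation}\label{eq:complex}
\Phi(u,v)=\left(\frac\xi\eta,\frac Z{|\eta|^2}\right),\qquad \xi,\eta\in\C_{1,1},\quad\eta\ne0,\quad Z\in\R_{2,2},
\end{equation}
and \eqref{eq:par} is the case of real $\eta$, with $\xi=P+iQ$ and $\eta=R$. We obtain \eqref{eq:complex} on a small piece of $S$ in three steps, and then continue it analytically.
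\begin{enumerate}
\item Take the circles as coordinate curves.
\item Lift their top views to lines in $\RP^3$. For parabolas this step is trivial.
\item Describe the functions that are quadratic along two families of lines.
\end{enumerate}

A \emph{net} on a surface $U$ is an analytic coordinate system $(s,t)$ that maps $U$ onto a product $I\times J$ of open intervals. Its curves $s=\const$ and $t=\const$ are denoted by $A_s$ and $B_t$. A net on $U\subset\R^3$ is \emph{admissible} if $U$ is the graph of a real analytic function $z(w)$ on a domain $W\subset\C$, all $A_s$ and $B_t$ are arcs of isotropic circles, and no $A_s$ is cospheric with any $B_t$.

\begin{proposition}\label{prp:net}
Assume \textup{(A)} and \textup{(B)}.
\begin{itemize}
\item[\textup{(i)}] The tangent plane of $S$ is nonvertical on a dense open subset.
\item[\textup{(ii)}] If \textup{(C)} holds, then the maps $\alpha$ and $\beta$ have rank at most $1$ everywhere.
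\item[\textup{(iii)}] If $\alpha$ and $\beta$ have rank at most $1$ everywhere, then some open set $U\subset S$ has an admissible net whose curves through each $p\in U$ are arcs of $\alpha(p)$ and $\beta(p)$.
\end{itemize}
\end{proposition}

The second step depends on the following observation. At a common point of two noncospheric isotropic circles, the vector $(x^2+y^2,x,y,z,1)$ satisfies four independent homogeneous linear equations. So, by Cramer's rule,
\begin{equation}\tag{$*$}\label{eq:cramer}
\text{\emph{the common point is unique and is a rational function of the two circles.}}
\end{equation}

\begin{proposition}\label{prp:angle}
For each admissible net there is a real analytic unit vector field $\nu\colon W\to\C$ that makes a constant angle with the top view of each curve of the net (the angle may depend on the curve). For a net of parabolas one can take $\nu=1$.
\end{proposition}

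Regard $\RP^3$ as the set of real lines through the origin in $\C^2$. The \emph{cone} over a subset of a projective space consists of the nonzero vectors representing its points. Given $\nu$, the vectors
$$
\pm\nu(w)^{-1/2}\,(w,1),\qquad w\in W,
$$
represent the points of a surface $\widetilde U\subset\RP^3$. On the cone over $\widetilde U$ define
\begin{equation}\label{eq:lift}
f(\xi,\eta)=|\eta|^2\,z(\xi/\eta),\qquad H(\xi,\eta)=\left(\frac\xi\eta,\frac{f(\xi,\eta)}{|\eta|^2}\right).
\end{equation}
By construction, $H$ induces an analytic diffeomorphism $\widetilde U\to U$.

A net is \emph{straight} if its curves are line segments. A function on the cone is \emph{quadratic along} a segment if it coincides with a quadratic form on the cone over this segment.

\begin{proposition}\label{prp:lift}
The map $H^{-1}$ takes the admissible net to a straight net on $\widetilde U$. The function $f$ is quadratic along a segment of $\widetilde U$ if and only if $H$ takes this segment into an isotropic circle or a line.
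\end{proposition}

The third step is the following alternative.

\begin{proposition}\label{prp:straight}
Let a surface $\widetilde U\subset\RP^3$ have a straight net, and let a function $f$ on the cone over $\widetilde U$ be quadratic along all curves of the net. Then at least one of the following holds.
\begin{itemize}
\item[\textup{(I)}] After shrinking $I$ and $J$, there are coordinates $u=u(s)$, $v=v(t)$ in which the point $(u,v)$ of $\widetilde U$ is represented by a vector $X(u,v)\in(\R_{1,1})^4$, and $f(X(u,v))\in\R_{2,2}$.
\item[\textup{(II)}] The surface $\widetilde U$ lies in a plane, and $f$ is the restriction of one quadratic form.
\end{itemize}
\end{proposition}

Besides calculus and the intersection of a line with a plane algebraic curve, we use two textbook facts. Neither is needed for Theorem~\ref{thm:par}.
\begin{itemize}
\item[(F1)] The lines meeting three pairwise skew lines in $\RP^3$ form one ruling of a smooth quadric~\cite[Ch.~I]{HCV}. In suitable coordinates this quadric is the closure of $\{(1:u:v:uv)\}$, and its rulings are $u=\const$ and $v=\const$.
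\item[(F2)] Each finitely generated field $L\supset\C$ is the field of rational functions on a normal projective variety. A nonzero element of $L$ has zeros or poles along finitely many prime divisors, and its divisor determines it up to a constant factor; see \cite[Ch.~III, \S8]{Mum} and \cite[Ch.~II, \S6]{Har}.
\end{itemize}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prp:net}}\label{sec:net}

For $p$ near a point $p_0\in S$, let $\gamma(p,\tau)$ be the point of $\alpha(p)$ at signed arc length $\tau\in\R$ from $p$. The analytic map $\gamma$ sends a nonempty open set into $S$, so its Jacobian vanishes identically. Since $\gamma(p,0)=p$, the constant rank theorem shows that near $(p_0,0)$ the map $\gamma$ is a submersion onto a neighborhood of $p_0$ in $S$. The same applies to $\beta$.

(i) Otherwise, by analyticity, all tangent planes are vertical, and the top view of a small piece of $S$ is a curve. Then $\alpha(p)$ and $\beta(p)$ have the same top view, contrary to (B).

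(ii) If $\alpha$ has rank $2$ at $p_0$, then it is injective near $p_0$. Each $q\in S$ near $p_0$ has infinitely many preimages $(p,\tau)$ under the submersion $\gamma$. They have distinct $p$, because $\gamma(p,\cdot)$ is injective for small $\tau$. So arcs of infinitely many circles $\alpha(p)$ pass through $q$ in $S$, contrary to (C).

(iii) The maps $\alpha$ and $\beta$ are nonconstant. Choose a point where both have rank $1$ and the tangent plane is nonvertical. Near it, the level sets of $\alpha$ are those of an analytic function $s$ with $ds\ne0$. The level curve through $p$ is an arc of $\alpha(p)$, since $q\in\alpha(q)=\alpha(p)$ for each of its points $q$. Define $t$ in the same way from $\beta$. By transversality, $(s,t)$ is a net on a small neighborhood. It is admissible by (B), because each $A_s$ meets each $B_t$.\qed

\subsection{Proof of Proposition~\ref{prp:angle}}

The top views of parabolas are lines, so for them $\nu=1$ works. In general, write the top view of $A_s$ as
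$$
a(x^2+y^2)+bx+cy+d=0,\qquad b^2+c^2-4ad=1,
$$
with coefficients analytic in $s$. The gradient $n=2aw+b+ic$ is a unit normal to this curve. Define $\tilde a,\tilde b,\tilde c,\tilde d$, and $\tilde n$ in the same way for $B_t$. Put $E(s,t)=n/\tilde n$, both normals being taken at the top view of the point $(s,t)$. Computing their scalar product with the help of the two equations, we get
\begin{equation}\label{eq:cos}
E+E^{-1}=2(b\tilde b+c\tilde c)-4(a\tilde d+d\tilde a).
\end{equation}

Choose a second equation of $B_t$ in $V$, involving $z$ and analytic in $t$. Let $L$ be the field of meromorphic functions of $t\in J$ generated over $\C$ by the coefficients of the two equations. By \eqref{eq:cramer}, the function $E_s=E(s,\cdot)$ belongs to $L$ for each fixed $s$. View it as a rational function on the variety given by (F2).

Each zero or pole of $E_s$ is a pole of $E_s+E_s^{-1}$. By \eqref{eq:cos}, it is a pole of one of $\tilde a,\tilde b,\tilde c,\tilde d$. Thus the divisors of all the $E_s$ are integer combinations of the same finitely many prime divisors. There are only countably many such combinations, so uncountably many $E_s$ have the same divisor and are proportional to one of them, $E_{s_0}$. Fix $t_0\in J$. The equality
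$$
E(s,t)\,E(s_0,t_0)=E(s,t_0)\,E(s_0,t)
$$
holds for all $t$ and uncountably many $s$, hence for all $s$ by analyticity. Therefore $E=e_1(s)e_2(t)$ with analytic $e_1,e_2$ of modulus $1$. The field $\nu=n/e_1(s)=e_2(t)\,\tilde n$ is the required one.\qed

\subsection{Proof of Proposition~\ref{prp:lift}}

Parametrize the top view of a curve of the net as $w(\tau)=\xi(\tau)/\eta(\tau)$, where $\xi,\eta\in\C[\tau]$ have degree at most $1$ and $\tau$ runs over a real interval. Then $w'=\const/\eta^2$, so by the choice of $\nu$ the product $\nu\eta^2$ has constant argument. Multiplying $\xi$ and $\eta$ by a common constant, we make it positive. Now $\nu^{1/2}\eta$ is real, so $(\xi,\eta)$ is a real multiple of $\nu^{-1/2}(w,1)$. Hence the lifted curve is the segment $\tau\mapsto(\xi(\tau),\eta(\tau))$.

Take any segment $(\xi(\tau),\eta(\tau))$ of $\widetilde U$. The top view $\xi/\eta$ of its image is nonconstant and lies on a circle or a line. The function $f$ is quadratic along the segment if and only if $|\eta|^2z$ belongs to the $3$-dimensional space $T$ of real polynomials in $\tau$ of degree at most $2$.

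If the top view lies on a circle, then $\mathrm{Re}(\xi\bar\eta)$, $\mathrm{Im}(\xi\bar\eta)$, $|\eta|^2$ are linearly independent and so form a basis of $T$. The condition says that $z$ is an affine function of $x,y$ on the image, that is, the image lies on an ellipse. If the top view lies on a line, then after a motion of the $w$-plane and multiplication by a common constant we may assume that $\xi$ and $\eta$ are real. Then $\xi^2,\xi\eta,\eta^2$ form a basis of $T$. The condition says that $z$ is a polynomial in $x$ of degree at most $2$, that is, the image lies on a line or on a parabola with vertical axis.\qed

\subsection{Proof of Proposition~\ref{prp:straight}}\label{sec:straight}

We start with the planar case. For a straight net in $\RP^2$, let $a(s),b(t)\in\R^3$ be coefficient vectors of the lines containing $A_s$ and $B_t$, chosen analytically. They trace two nonconstant curves in the dual plane, and $a(s)\times b(t)$ represents the point $(s,t)$.

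\begin{lemma}\label{lem:lines}
Let $f$ be quadratic along all curves of a straight net in $\RP^2$. Then each of the curves $a,b$ lies on a line, or both lie on one smooth conic, or $f$ is the restriction of a quadratic form.
\end{lemma}

\begin{proof}
Suppose that the first two possibilities fail. By symmetry, assume that $b$ does not lie on a line. Let $\Gamma$ be the Zariski closure of the curve $a$ in the complex dual plane. It is irreducible because $a$ is analytic, so it is the whole plane or an irreducible curve.

\emph{Choice of a triangle.} For generic $t_1,t_2,t_3\in J$, the points $b(t_1),b(t_2),b(t_3)$ are not collinear. We claim that the line through any two of them contains a point of $\Gamma$ different from both. This is clear if $\Gamma$ is the whole plane. If $\Gamma$ is a curve not containing $b$, then the three points lie off $\Gamma$, while every line meets $\Gamma$. If $\Gamma$ is a curve containing $b$, then its irreducible equation $G$ has degree at least $3$ by our assumptions. Since $\Gamma$ has finitely many singular points and $b$ lies on no line, generically $\nabla G(b(t_i))\cdot b(t_j)\ne0$ for all $i\ne j$. So the line through $b(t_i)$ and $b(t_j)$ meets $\Gamma$ with multiplicity one at each of them, and must meet it once more.

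Choose coordinates $\mathbf x=(x_1,x_2,x_3)$ in which $B_{t_i}$ lies on the line $x_i=0$. The claim now says that $\Gamma$ contains a point $(0:c_2:c_3)$ with $c_2c_3\ne0$, and similarly for the other two coordinates.

\emph{Interpolation.} Over each $B_{t_i}$ the function $f$ is a quadratic form in the two remaining variables. Subtract from $f$ the quadratic form whose coefficients of $x_1x_2,x_2^2$ are taken from the form over $B_{t_3}$, those of $x_2x_3,x_3^2$ from the form over $B_{t_1}$, and those of $x_3x_1,x_1^2$ from the form over $B_{t_2}$. After that, for some constants $\delta_i$,
$$
f=\delta_1x_1^2\ \text{ over }B_{t_3},\qquad f=\delta_2x_2^2\ \text{ over }B_{t_1},\qquad f=\delta_3x_3^2\ \text{ over }B_{t_2}.
$$
Write $a(s)=(a_1,a_2,a_3)$. Then over $A_s$ we have
\begin{equation}\label{eq:key}
a_1a_2a_3\,f(\mathbf x)+\delta_1a_2^2a_3\,x_1x_2+\delta_2a_3^2a_1\,x_2x_3+\delta_3a_1^2a_2\,x_3x_1=0.
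\end{equation}
Indeed, the left side is quadratic along $A_s$ and vanishes at the three distinct points $A_s\cap B_{t_i}$. For example, when $x_3=0$ it equals $\delta_1a_2a_3x_1(a_1x_1+a_2x_2)=0$.

\emph{Evaluation.} Fix $t$. In \eqref{eq:key} put $\mathbf x=a\times b(t)$, and replace $f$ by a quadratic form that agrees with it over $B_t$. We get a homogeneous polynomial equation in $a_1,a_2,a_3$. It holds on the curve $a$, hence on $\Gamma$. At the point $(0:c_2:c_3)$ it reads
$$
\delta_1\,c_2^2c_3^2\,b_1(t)\,\bigl(c_2b_3(t)-c_3b_2(t)\bigr)=0.
$$
This is true for all $t$, and the components $b_1,b_2,b_3$ of $b$ are linearly independent analytic functions. Hence $\delta_1=0$. By cyclic symmetry, $\delta_2=\delta_3=0$. So $f$ vanishes over three points of each $A_s$, and therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:straight}]
Suppose that (II) fails. We find $X$, shrinking $I$ and $J$ when necessary.

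If $\widetilde U$ lies in a plane, then Lemma~\ref{lem:lines} leaves two cases. In the first, up to scalar factors, $a=a^0+u(s)a^1$ and $b=b^0+v(t)b^1$ with constant vectors $a^j,b^j$, and we take $X=a\times b$. In the second, in suitable real coordinates on the plane and up to scalar factors, $a=(1,u,u^2)$ and $b=(1,v,v^2)$, and we take
$$
X=\frac{a\times b}{v-u}=(uv,\,-u-v,\,1).
$$

If $\widetilde U$ lies in no plane, then the lines containing the $A_s$ are pairwise skew, since a plane through two of them would contain every $B_t$. By (F1), the $B_t$ belong to one ruling of a smooth quadric. The $A_s$ lie on this quadric and cross the $B_t$, so they belong to the other ruling. In suitable coordinates we take $X=(1,u,v,uv)$.

In all cases $f(X(u,v))$ is a polynomial of degree at most $2$ in either variable when the other is fixed. Lagrange interpolation at three values of $v$ shows that it belongs to $\R_{2,2}$.
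\end{proof}

\subsection{Proof of Theorems~\ref{thm:par} and~\ref{thm:circ}}\label{sec:main}

Propositions~\ref{prp:net}--\ref{prp:lift} give an open set $U\subset S$, its lift $\widetilde U$ with a straight net, and a function $f$ that is quadratic along the curves of this net. Apply Proposition~\ref{prp:straight}.

In case (II), Proposition~\ref{prp:lift} shows that $U$ contains an arc of an isotropic circle or of a line through every point in every tangent direction. This contradicts (C). So (I) holds. Write $X=(\xi,\eta)$ and $Z=f(X)$. By \eqref{eq:lift}, the map $\Phi=H\circ X$ has the form \eqref{eq:complex}. It parametrizes $U$ (shrunk if necessary), with the given arcs as coordinate curves. For parabolas we have $\nu=1$, so $\eta$ is real.

It remains to pass from $U$ to $S$. Fix a curve $v=v_0$ of the net. For $p\in U$, it meets $\alpha(p)$ at the point $\Phi(u(p),v_0)$. By \eqref{eq:cramer} this point is a rational function of $\alpha(p)$, and $u(p)$ is a linear-fractional function of its top view. Thus $u(p)$ is a real rational function of the Pl\"ucker coordinates of $\alpha(p)$. Likewise $v(p)$ is a rational function of those of $\beta(p)$. These formulas define $u$ and $v$ on $S$ outside the zeros of the denominators. On $U$ we have
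\begin{equation}\label{eq:continue}
\Phi(u(p),v(p))=p,\qquad \Phi(u(p),\,\cdot\,)\subset\alpha(p),\qquad \Phi(\,\cdot\,,v(p))\subset\beta(p).
\end{equation}
After clearing denominators these are analytic identities in $p$, so they hold on the whole connected surface $S$. Remove the zeros of the denominators of $u$ and $v$ and the zeros of $\eta(u,v)$; they lie in a proper analytic subset, which has dimension at most one. By \eqref{eq:continue}, the rest of $S$ is mapped by $(u,v)$ diffeomorphically onto an open subset of $\R^2$, the inverse map is $\Phi$, and the coordinate curves through $p$ run along $\alpha(p)$ and $\beta(p)$.\qed

\subsection{Proof of Theorem~\ref{thm:conj}}\label{sec:conj}

First suppose that (II) occurs for some admissible net formed by the given circles (for parabolas we again take $\nu=1$). Let $u,v$ be affine coordinates in the plane of $\widetilde U$. Then $H$ gives a parametrization \eqref{eq:complex} of an open subset of $S$, where $\xi,\eta$ have total degree at most $1$, and $\eta$ is real for parabolas. On this subset, the equation $\xi(u,v)=w\,\eta(u,v)$ is a system of two real linear equations in $u,v$ with an isolated solution. So $u$ and $v$ are rational functions of $x,y$, and the identity $\Phi(u(p),v(p))=p$ extends to $S$ as in \S\ref{sec:main}.

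Now suppose that (II) never occurs. If $\alpha$ and $\beta$ have rank at most $1$ everywhere, then the proof in \S\ref{sec:main} works without (C). So it suffices to rule out that, say, $\alpha$ has rank $2$ at a point $p_0$. By Proposition~\ref{prp:net}(i) we may assume that the tangent plane at $p_0$ is nonvertical. Some two ratios $r_1,r_2$ of the Pl\"ucker coordinates of $\alpha(p)$ are local coordinates near $p_0$. Draw through $p_0$ a curve
$$
r_1=s,\qquad r_2=\lambda e^s+\mu,\qquad\lambda\ne0,
$$
transversal to $\alpha(p_0)$. Take the circles $\alpha(p)$ for $p$ on this curve, and the circles $\beta(p)$ for $p$ on any analytic curve through $p_0$ transversal to $\beta(p_0)$. By the inverse function theorem they form a net near $p_0$. It is admissible, because being noncospheric is an open condition. Hence (I) holds for this net. Then the circle containing $A_s$ passes through three points $\Phi(u,v_j)$ with fixed $v_1,v_2,v_3$, so it depends rationally on $u=u(s)$. Thus both $s$ and $e^s$ are rational functions of $u$ on an interval. This is impossible, since they are algebraically independent.\qed

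\section{Open problems}\label{sec:open}

Observation \eqref{eq:cramer} fails for cospheric circles, so our argument does not address \cite[Conjecture~3]{Mor}, which concerns that case. The proof suggests two further questions.

\begin{problem}
Can the parametrization of surfaces with two Euclidean circles through each point~\cite{SK} be obtained by a similar lifting along the quaternionic Hopf map?
\end{problem}

\begin{problem}
For $d\ge3$, which straight nets in the plane admit a function that is a polynomial of degree at most $d$ along each of their lines, but is not itself a polynomial of degree at most $d$?
\end{problem}

\end{document}
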